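# A short proof of the equivalence of the Schrödinger and holomorphic representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oeckl proved that the complex structures of a linear field theory correspond bijectively to its Schrödinger vacua. He also proved that the resulting holomorphic and Schrödinger representations are isomorphic by a map matching coherent states, and that the same holds for affine theories. We give a self-contained proof that works directly in any dimension. In both representations, the inner products of a state with the coherent states determine its Fourier transform. One elementary lemma therefore replaces the two separate completeness arguments used before.

## 1. Known results and what is new

The unitary equivalence of the real and holomorphic representations is due to Bargmann [B] in finite dimensions and to Segal in infinite dimensions (see [BSZ]). In finite dimensions, the correspondence between complex structures and Gaussians is the classical parametrization by the Siegel half-space [F]. Corichi, Cortez and Quevedo [CCQ] computed the vacuum belonging to a given complex structure for scalar fields.

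The general statements proved below are Oeckl's [O1]:

- Theorem A is his Proposition 3.5 and Theorem 3.6.
- Theorem B is his Propositions 3.7 and 3.8.
- Theorem C is his Theorem 4.5 and Proposition 4.6.

Oeckl first constructs a finite-dimensional integral transform. He proves that the Schrödinger coherent states are total, meaning that they span a dense subspace, using Urysohn's lemma and a weighted Stone–Weierstrass theorem. He then passes to a limit and quotes [O2, O3] for the holomorphic side. Another standard route to the transform uses Hermite or Wiener–Itô expansions [DH, ABCM].

The simplest route I know keeps Oeckl's last step: two total families with equal inner products are related by a unitary map. It supplies totality by textbook arguments. We keep that last step too, and simplify its three inputs.

| Input | Simplest earlier argument known to me | Here |
|---|---|---|
| Totality, Schrödinger side | Pass to finite-dimensional marginals, quote the uniqueness theorem for Fourier or Laplace transforms, and pass back ([N, Lemma 1.1.2]; see also [J]) | Lemma 1, proved by one explicit limit on the whole space |
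| Totality, holomorphic side | Prove boundedness of evaluations and completeness on $\mathbb C^n$, identify the reproducing kernel, and approximate by cylinder functions ([H, §§2–4], [O2]) | The same lemma, after one circle average |
| The correspondence and the equality of inner products | Build and check the complex structure block by block, then compare inner products separately [O1, §3] | One linear map and the identity (7) |

**What is new is the proof.** It uses no finite-dimensional case of the theorem, orthogonal polynomials, Stone–Weierstrass theorem, Fourier inversion or martingale convergence. Fourier uniqueness, the Cameron–Martin formula and the reproducing property are all proved here. We assume the existence of the Gaussian measures, which is needed to state the theorem. Beyond that we use the one-dimensional Gaussian integral, basic Hilbert space theory and one-variable complex analysis, dominated convergence, Fubini's theorem and the $\pi$–$\lambda$ theorem.

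Several ideas have precedents. The limit (4) is an exponential analogue of the polynomial cutoffs in [BD]. The map (5) is, up to conjugation, a one-particle structure as in Segal's work and [K]. Relations between coherent-state and Fourier transforms are familiar from the $S$- and $T$-transforms of white noise analysis [ABCM]. The restriction of a holomorphic state to $L$ is its "skeleton" [S]. Section 6 uses the standard Weyl operators [H, §4].

## 2. Statement

### Classical data

Let $L$ be a real vector space with a bilinear form $[\cdot,\cdot]$ such that
$$\omega(\tau,\xi)=\tfrac12[\tau,\xi]-\tfrac12[\xi,\tau]$$
is nondegenerate. Put
$$M=\{\tau:[L,\tau]=0\},\qquad N=\{\tau:[\tau,L]=0\},$$
and assume $L=M\oplus N$. Let $q:L\to Q=L/M$ be the quotient map. The bracket descends to $L\times Q$. Any real polarization $M$ with an isotropic complement $N$ arises in this way, by setting $[m+n,m'+n']=2\omega(m,n')$.

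A linear map $J:L\to L$ is a *compatible complex structure* if:

- $J^2=-1$ and $J$ preserves $\omega$;
- $g(\tau,\xi)=2\omega(\tau,J\xi)$ makes $L$ a separable real Hilbert space;
- $[\cdot,\cdot]$ is continuous on this space.

Write $\|\tau\|^2=g(\tau,\tau)$ and $\{\tau,\xi\}=g(\tau,\xi)+2i\omega(\tau,\xi)$. With $i$ acting as $J$, this is a Hermitian product, linear in the second argument. All our Hermitian products follow this convention.

A symmetric bilinear form $\Omega:Q\times Q\to\mathbb C$ is *admissible* if:

- $\operatorname{Re}\Omega$ makes $Q$ a separable real Hilbert space;
- $\operatorname{Im}\Omega$ is continuous;
- the functionals $[\tau,\cdot]$, $\tau\in L$, are exactly the continuous linear functionals on $Q$.

### Gaussian measures

Let $V$ be a real Hilbert space with inner product $v\cdot w$, extended *bilinearly* to $V_{\mathbb C}$. Let $\hat V\supseteq V$ be the algebraic dual of $V$, with the pairing again written $v\cdot x$. Give $\hat V$ the $\sigma$-algebra generated by the functions $x\mapsto v\cdot x$.

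Continuous affine functions on $V$, and their exponentials, extend to $\hat V$ through this pairing. An orthogonal operator $R$ extends by $v\cdot Rx=R^{-1}v\cdot x$.

Let $\nu_V$ be the Gaussian measure used in [O1, O2]. For orthonormal $v_1,\dots,v_n$, the variables $v_k\cdot x$ are independent with density $\pi^{-1/2}e^{-s^2}$. Integrating over the span of $\operatorname{Re}z$ and $\operatorname{Im}z$ gives
$$\int e^{z\cdot x}\,d\nu_V(x)=e^{z\cdot z/4}\qquad(z\in V_{\mathbb C}).\tag{1}$$
On $Q$ the dot product will be $\operatorname{Re}\Omega$. On $L$ it will be $\frac12g$.

### The two representations

The Schrödinger space of reduced wave functions is $\mathcal H^S=L^2(\hat Q,\nu_Q)$.

Call a function on $\hat L$ *holomorphic* if it is measurable and entire on every complex affine line. Let $\mathcal H^H$ be the closure in $L^2(\hat L,\nu_L)$ of the square-integrable holomorphic functions.

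The normalized coherent states, indexed by $\tau\in L$, are
$$\begin{aligned}
k_\tau(\phi)&=\exp\Big(\Omega(q\tau,\phi)+i[\tau,\phi]-\tfrac12\Omega(q\tau,q\tau)-\tfrac i2[\tau,\tau]\Big),\\
K_\tau(\xi)&=\exp\Big(\tfrac12\{\tau,\xi\}-\tfrac14\|\tau\|^2\Big).
\end{aligned}\tag{2}$$
By (1), they lie in $\mathcal H^S$ and $\mathcal H^H$ respectively.

One often defines $\mathcal H^H$ from a smaller class, such as the holomorphic cylinder functions. We will show that the $K_\tau$ are total in our space, so every such class containing them gives the same space.

> **Theorem A.**
>
> (a) For every compatible $J$, the map $q:JM\to Q$ has an inverse $j$, and
> $$\Omega_J(\phi,\phi')=g(j\phi,j\phi')-i[j\phi,\phi']\tag{3}$$
> defines a bijection from compatible complex structures to admissible forms.
>
> (b) If $\Omega=\Omega_J$, there is a unique unitary $\mathcal B:\mathcal H^S\to\mathcal H^H$ with $\mathcal Bk_\tau=K_\tau$ for all $\tau\in L$. Restriction to $L$, extended by continuity, realizes $\mathcal H^H$ as a space of holomorphic functions on $L$, and
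> $$(\mathcal B\psi)(\tau)=e^{\|\tau\|^2/4}\langle k_\tau,\psi\rangle .$$

## 2a. Plan

Section 3 proves two short lemmas. Sections 4 and 5 prove parts (a) and (b). Section 6 deduces the results on observables and affine theories.

## 3. Two lemmas

**Lemma 1.** *If a complex measure $\mu$ on $\hat V$ satisfies $\int e^{iv\cdot x}d\mu(x)=0$ for all $v\in V$, then $\mu=0$.*

*Proof.* The span $\mathcal T$ of the functions $e^{iv\cdot x}$ is a unital algebra of bounded functions. Its uniform closure is annihilated by $\mu$ and, by the power series, is stable under $\exp$. For real-valued $p_1,\dots,p_r\in\mathcal T$ we have, at every point,
$$\exp\Big(-n\sum_{k=1}^r e^{-np_k}\Big)\longrightarrow \mathbf 1_{\{p_1>0,\dots,p_r>0\}}\qquad(n\to\infty).\tag{4}$$
The functions on the left lie in that closure and take values in $[0,1]$. By dominated convergence, $\mu$ vanishes on the sets on the right.

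These sets include $\hat V$ and are closed under finite intersections. They generate the $\sigma$-algebra, since $v\cdot x=\lim_n n\sin(v\cdot x/n)$. The $\pi$–$\lambda$ theorem gives $\mu=0$. ∎

**Lemma 2** (Cameron–Martin formula). *For $h\in V$ and $R$ orthogonal, the image of $\nu_V$ under $x\mapsto h+Rx$ is $e^{2h\cdot x-h\cdot h}\,\nu_V$.*

*Proof.* By (1), both measures integrate $e^{iv\cdot x}$ to $e^{iv\cdot h-v\cdot v/4}$. Apply Lemma 1 to their difference. ∎

By (2), this density is $|k_\tau|^2$ when $V=Q$ and $h=q\tau$. It is $|K_\tau|^2$ when $V=L$ and $h=\tau$.

## 4. Proof of Theorem A(a)

**From $\Omega$ to $J$.** Let $\Omega$ be admissible. By the Riesz theorem, there is a real-linear map $\tau\mapsto z_\tau$ from $L$ to $Q_{\mathbb C}$ with
$$z_\tau\cdot\phi=\Omega(q\tau,\phi)+i[\tau,\phi]\qquad(\phi\in Q).\tag{5}$$
Its real part is $q$, which is onto $Q$ with kernel $M$. It maps $M$ bijectively onto $iQ$, by admissibility and $L=M\oplus N$. Hence $z$ is bijective.

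Since $q\tau=\frac12(z_\tau+\bar z_\tau)$ and $\Omega$ is symmetric,
$$i\operatorname{Im}(z_\tau\cdot\bar z_\xi)=z_\tau\cdot q\xi-z_\xi\cdot q\tau=2i\omega(\tau,\xi).\tag{6}$$
Define $J=J_\Omega$ by $z_{J\tau}=-iz_\tau$. Then $J^2=-1$. By (6), $J$ preserves $\omega$ and $g(\tau,\xi)=\operatorname{Re}(z_\tau\cdot\bar z_\xi)$. Thus
$$\{\tau,\xi\}=z_\tau\cdot\bar z_\xi .\tag{7}$$
So $L$ is isometric to the separable Hilbert space $Q_{\mathbb C}$. The bracket is continuous by (5), and therefore $J$ is compatible.

Moreover, $z$ maps $JM$ onto $Q$, so $z=q$ on $JM$. Hence $j$ exists and $z_{j\phi}=\phi$. For $\tau=j\phi$, equations (5) and (7) give
$$\Omega(\phi,\phi')+i[j\phi,\phi']=\phi\cdot\phi'=g(j\phi,j\phi').$$
That is, $\Omega_J=\Omega$.

**From $J$ to $\Omega$.** Let $J$ be compatible. The subspaces $M$ and $N$ are isotropic and complementary, so nondegeneracy gives $M=\{\tau:\omega(\tau,M)=0\}=(JM)^\perp$. Hence $M$ is closed, as is its isometric image $JM$, and $L=M\oplus JM$ orthogonally. In particular, $j$ exists.

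The form $\Omega_J$ is symmetric because $JM$ is isotropic. Its real part makes $j$ an isometry onto $JM$. Its imaginary part and the functionals $[\tau,\cdot]$ are continuous because the bracket is. For $m\in M$,
$$[m,\phi]=2\omega(m,j\phi)=g(Jm,j\phi),$$
and these exhaust the continuous functionals on $Q$. So $\Omega_J$ is admissible.

Its map (5) satisfies $z_\tau\cdot\phi=\{\tau,j\phi\}$: both sides equal $i[\tau,\phi]$ for $\tau\in M$, and $g(\tau,j\phi)$ for $\tau\in JM$. Therefore $z_{J\tau}=-iz_\tau$, which says that $J_{\Omega_J}=J$. ∎

## 5. Proof of Theorem A(b)

**A circle average.** Let $G$ be holomorphic with $G|K_\tau|^2$ integrable. Lemma 2 gives, for every real $t$,
$$\int G\,|K_\tau|^2\,d\nu_L=\int G(\tau+e^{it}x)\,d\nu_L(x).$$
The integrand on the right is jointly measurable in $(t,x)$, and the same identity holds for $|G|$. We may therefore average over $t\in[0,2\pi]$ and apply Fubini's theorem. The mean value property of $\lambda\mapsto G(\tau+\lambda x)$ yields
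$$\int G\,|K_\tau|^2\,d\nu_L=G(\tau).\tag{8}$$

Let $f$ be holomorphic and square-integrable. Apply (8) to $G=f/K_\tau$ and to $G=f/K_\tau^2$. This is allowed because $|fK_\tau|$ and $|f|$ are integrable. Since $K_\tau(\tau)=e^{\|\tau\|^2/4}$ and $\overline{K_\tau}/K_\tau=e^{-2i\omega(\tau,\cdot)}$, we obtain
$$\langle K_\tau,f\rangle=e^{-\|\tau\|^2/4}f(\tau),\qquad
\int e^{-2i\omega(\tau,\cdot)}f\,d\nu_L=e^{-\|\tau\|^2/2}f(\tau).\tag{9}$$

**Both families are total.** For $\psi\in\mathcal H^S$, $f\in\mathcal H^H$, $m\in M$ and $\tau\in L$,
$$\int e^{-i[m,\cdot]}\,\psi\,d\nu_Q=\langle k_m,\psi\rangle,\qquad
\int e^{-2i\omega(\tau,\cdot)}f\,d\nu_L=e^{-\|\tau\|^2/4}\langle K_\tau,f\rangle.\tag{10}$$
The first identity is the definition of $k_m$. The second follows from (9) by $L^2$-continuity.

The functionals $[m,\cdot]$ and $2\omega(\tau,\cdot)$ exhaust the continuous duals of $Q$ and $L$. So if $\psi$ or $f$ is orthogonal to all coherent states, the measure $\psi\,\nu_Q$ or $f\,\nu_L$ vanishes by Lemma 1. Both families are therefore total.

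**The inner products agree.** By (5) and (7),
$$k_\tau(\phi)=\exp\big(z_\tau\cdot(\phi-\tfrac12q\tau)\big)=\exp\big(z_\tau\cdot\phi-\tfrac14z_\tau\cdot z_\tau-\tfrac14\|\tau\|^2\big).$$
Use (1) with $z=\bar z_\sigma+z_\tau$, then (7), then (9):
$$\langle k_\sigma,k_\tau\rangle
=\exp\big(\tfrac12z_\tau\cdot\bar z_\sigma-\tfrac14\|\sigma\|^2-\tfrac14\|\tau\|^2\big)
=e^{-\|\sigma\|^2/4}K_\tau(\sigma)
=\langle K_\sigma,K_\tau\rangle .$$
Thus $\sum c_rk_{\tau_r}\mapsto\sum c_rK_{\tau_r}$ is a well-defined isometry between dense subspaces. It extends uniquely to a unitary $\mathcal B$.

**Values on $L$.** By (9), restriction to $L$ extends to all of $\mathcal H^H$ as $f(\tau)=e^{\|\tau\|^2/4}\langle K_\tau,f\rangle$. This function determines $f$, by totality. It is holomorphic because $L^2$-convergence gives uniform convergence on bounded subsets of $L$. Taking $f=\mathcal B\psi$ gives the stated formula. ∎

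## 6. Observables and affine theories

Fix $\Omega=\Omega_J$. For $\delta\in L$, define operators on $\mathcal H^S$ and $\mathcal H^H$ by
$$(W_\delta\psi)(\phi)=k_\delta(\phi)\,\psi(\phi-q\delta),\qquad (W_\delta f)(\xi)=K_\delta(\xi)\,f(\xi-\delta).$$
They are isometries by Lemma 2, and the second preserves holomorphy. Its formula also holds for the values on $L$, by continuity of evaluation. We have
$$W_\delta k_\tau=e^{i\omega(\delta,\tau)}k_{\tau+\delta},\qquad W_\delta K_\tau=e^{i\omega(\delta,\tau)}K_{\tau+\delta}.\tag{11}$$
Indeed, subtracting exponents leaves $\frac12(z_\delta\cdot q\tau-z_\tau\cdot q\delta)$ in the first case and $\frac14(\{\delta,\tau\}-\{\tau,\delta\})$ in the second. Both equal $i\omega(\delta,\tau)$, the first by (6).

By (11) and totality, each $W_\delta$ is unitary, and
$$\mathcal BW_\delta=W_\delta\mathcal B,\qquad W_\sigma W_\delta=e^{2i\omega(\sigma,\delta)}W_\delta W_\sigma.\tag{12}$$

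### Linear observables

Every continuous linear $F:L\to\mathbb R$ has the form $F=2\omega(\cdot,X)$ with $X\in L$. Its quantizations in [O1, §3.6] are
$$\check F\psi=\big(i\Omega(qX,\cdot)-[X,\cdot]\big)\psi-iD_{qX}\psi,\qquad
\check Ff=\tfrac i2\{X,\cdot\}f-iD_Xf,$$
where $D$ denotes the directional derivative. Let $\mathcal D^S$ and $\mathcal D^H$ be the spans of the vectors obtained by applying finitely many such operators to coherent states.

> **Theorem B.** $\mathcal B$ maps $\mathcal D^S$ onto $\mathcal D^H$, and $\mathcal B\check F=\check F\mathcal B$ on $\mathcal D^S$.

*Proof.* In both representations, $\check F=i\,\partial_tW_{tX}|_{t=0}$ pointwise. Hence
$$\check F_1\cdots\check F_nk_\tau=i^n\,\partial_{t_1}\cdots\partial_{t_n}\big|_{t=0}\,W_{t_1X_1}\cdots W_{t_nX_n}k_\tau ,$$
and likewise for $K_\tau$.

The function being differentiated has the form $\exp(P(t)+\ell_0+\sum_r t_r\ell_r)$. Here $P$ is a polynomial and the $\ell_r$ are complex-valued continuous linear functionals. For bounded $t$, each $t$-derivative is bounded by a function $C\exp(C\sum_{r=0}^n|\ell_r|)$, which is square-integrable by (1). So the derivatives exist in $L^2$ and commute with $\mathcal B$. Now (12) gives
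$$\mathcal B\,\check F_1\cdots\check F_nk_\tau=\check F_1\cdots\check F_nK_\tau ,$$
which proves both claims. ∎

### Affine theories

Let $A$ be an affine space over $L$, with quotient map $c:A\to A/M$. Let $\theta:A\times L\to\mathbb R$ be linear in its second argument, vanish on $A\times M$, and satisfy $\theta(\eta+\xi,\tau)=\theta(\eta,\tau)+[\xi,\tau]$.

The affine coherent states of [O1, §4], indexed by $\zeta\in A$, are the functions on $A/M$ and $A$ given by
$$\begin{aligned}
\hat k_\zeta(c\zeta+\phi)&=\exp\big(i\theta(\zeta,\phi)-\tfrac12\Omega(\phi,\phi)\big),\\
\hat K_\zeta(\zeta+\xi)&=\exp\big(i\theta(\zeta,\xi)+\tfrac i2[\xi,\xi]-\tfrac14\|\xi\|^2\big).
\end{aligned}$$
Their reductions at a base point $\eta\in A$ are
$$\hat k^\eta_\zeta(\phi)=\frac{\hat k_\zeta(c\eta+\phi)}{\hat k_\eta(c\eta+\phi)},\qquad
\hat K^\eta_\zeta(\xi)=\frac{\hat K_\zeta(\eta+\xi)}{\hat K_\eta(\eta+\xi)}.$$
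For $\zeta=\eta+\tau$, the exponents of these quotients are respectively
$$\begin{gathered}
-i\theta(\eta,\tau)-i[\tau,\tau]+i[\tau,\phi]+\Omega(q\tau,\phi)-\tfrac12\Omega(q\tau,q\tau),\\
-i\theta(\eta,\tau)-\tfrac i2[\tau,\tau]+\tfrac12\{\tau,\xi\}-\tfrac14\|\tau\|^2 .
\end{gathered}$$
Comparison with (2) shows that the same phase occurs in both representations:
$$\hat k^\eta_{\eta+\tau}=\gamma(\eta,\tau)\,k_\tau,\qquad
\hat K^\eta_{\eta+\tau}=\gamma(\eta,\tau)\,K_\tau,\qquad
\gamma(\eta,\tau)=e^{-i\theta(\eta,\tau)-\frac i2[\tau,\tau]}.\tag{13}$$

An affine Schrödinger state is a family $(\psi^\eta)_{\eta\in A}$ in $\mathcal H^S$, and an affine holomorphic state is a family $(f^\eta)_{\eta\in A}$ in $\mathcal H^H$, subject to
$$\psi^{\eta'}(\phi)=\hat k^{\eta'}_\eta(\phi)\,\psi^\eta\big(\phi+q(\eta'-\eta)\big),\qquad
f^{\eta'}(\xi)=\hat K^{\eta'}_\eta(\xi)\,f^\eta(\xi+\eta'-\eta).\tag{14}$$
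The second rule says that $f(\eta+\xi)=f^\eta(\xi)\hat K_\eta(\eta+\xi)$ defines a single function $f$ on $A$. Denote the two spaces by $\mathcal H^S_A$ and $\mathcal H^H_A$.

A continuous affine observable $F$, with linear part $F_0=2\omega(\cdot,X)$, acts on $\eta$-components as $F(\eta)+\check F_0$. On the Schrödinger side this is the rule in [O1, §4.5]. On the holomorphic side it is the rule $F-\theta(\cdot,X)-iD_X$ given there for $f$, because
$$-iD_X\log\hat K_\eta(\eta+\xi)=\theta(\eta+\xi,X)-F_0(\xi)+\tfrac i2\{X,\xi\}.$$

> **Theorem C.** For each $\eta$, taking the $\eta$-component identifies $\mathcal H^S_A$ with $\mathcal H^S$ and $\mathcal H^H_A$ with $\mathcal H^H$. The resulting inner products, domains $\mathcal D^S,\mathcal D^H$ and actions of affine observables do not depend on $\eta$. Applying $\mathcal B$ to every component gives a unitary $\mathcal H^S_A\to\mathcal H^H_A$. It sends $\hat k_\zeta$ to $\hat K_\zeta$ for every $\zeta\in A$ and intertwines the continuous affine observables on these domains.

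*Proof.* Put $\delta=\eta-\eta'$. By (13), both transition maps in (14) equal $\gamma(\eta',\delta)W_\delta$. They are therefore unitary, and $\mathcal B$ intertwines them by (12).

They send the $\eta$-reduction of each coherent state to its $\eta'$-reduction. On $Q$ and $L$ this is cancellation of quotients. It extends to $\hat Q$ and $\hat L$ because both sides are exponentials of continuous affine functions. By totality, the transition maps compose consistently, so every vector is the $\eta$-component of exactly one family. Hence $\mathcal B$ induces a unitary, and this unitary matches coherent states by (13).

Finally, set $\sigma=tX$ in (12) and differentiate at $t=0$. This gives
$$\big(F(\eta')+\check F_0\big)W_\delta=W_\delta\big(F(\eta)+\check F_0\big)$$
on $\mathcal D^S$ and $\mathcal D^H$. Together with (11), this shows that the domains and actions are independent of $\eta$. The intertwining now follows from Theorem B. ∎
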